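\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}

\title{Exact sizes of minimum percolating sets in the Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In the $r$-neighbor bootstrap percolation on a graph $G$, a vertex becomes activated once $r$ of its neighbors are active. Let $m(G,r)$ be the least number of initially activated vertices from which the whole graph becomes activated. For the Hamming graph $K_n^d$, we prove that
$$m(K_n^d,r)=\Bigg\lceil\frac1r\sum_{x\in\{0,\ldots,n-1\}^d}\max\{0,\,r-x_1-\cdots-x_d\}\Bigg\rceil$$
for every $n\geqslant2$ whenever $d\geqslant(4r)^{90}$. Thus the threshold may grow as a power of the dimension. For $n\geqslant r$, the right side is $\big\lceil\frac1{d+1}\binom{d+r}{d}\big\rceil$. In this case we show that the formula fails for all $r\geqslant d+2$, and that it holds for all $r\leqslant d+1$ if $d+1$ is a prime. We also determine $m(K_n^d,3)$ for all $d$ and all $n\geqslant3$, and improve both known bounds on $m(K_n^d,r)$ for fixed $d\geqslant3$ and large $r$.\\

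\noindent {\bf AMS Mathematics Subject Classification\,(2010):} 05C35, 60K35.
\end{abstract}

\section{Introduction}

Bootstrap percolation is a family of monotone cellular automata in which activity spreads through a graph by a local rule. Its best known member, the $r$-neighbor process, goes back to the work of Chalupa, Leath and Reich \cite{cha} on disordered magnets. The process has since been studied in probability theory, in combinatorics and as a model of influence in networks.

All graphs considered here are finite and simple. Let $G$ be a graph, $r$ a positive integer and $S$ a set of vertices, which we call {\sl seeds}. The {\sl $r$-neighbor bootstrap percolation process} first activates the seeds and then repeatedly activates any vertex having at least $r$ active neighbors. If this reaches every vertex, then $S$ is a {\sl percolating set}. The basic extremal problem is to find $m(G,r)$, the smallest size of such a set.

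We use the following notation. Let $[\![n]\!]=\{0,1,\ldots,n-1\}$ and $a_+=\max\{a,0\}$. For $n\geqslant2$, the {\sl Hamming graph} $K_n^d$ has vertex set $[\![n]\!]^d$, and two vertices are adjacent if they differ in exactly one coordinate. A {\sl line in direction $i$} is obtained by fixing all coordinates but the $i$th. We write $\mathbf e_i$ for the $i$th unit vector and $|x|=x_1+\cdots+x_d$. If $x$ arises from $y$ by decreasing one coordinate, then $x$ is a {\sl lower neighbor} of $y$ and $y$ is an {\sl upper neighbor} of $x$. So $y$ has exactly $|y|$ lower neighbors. Put
$$h(n,d,r)=\sum_{x\in[\![n]\!]^d}(r-|x|)_+.$$
If $n\geqslant r$, then $h(n,d,r)=\binom{d+r}{d+1}=\frac r{d+1}\binom{d+r}{d}$.

For $r\leqslant(n-1)d$, the number $h(n,d,r)$ is the weak saturation number of the star with $r+1$ edges in $K_n^d$. This was proved by Morrison and Noel \cite{mor} for $n=2$, by Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bid} for $n\geqslant r+1$, and by Miralaei, Mohammadian and Tayfeh-Rezaie \cite{mir} in general. It implies that $m(K_n^d,r)\geqslant h(n,d,r)/r$. The bound is asymptotically sharp when $n,r$ are fixed and $d\to\infty$ \cite{mor,mir}, and when $n\geqslant r+1$, $d\to\infty$ and $d=o(\sqrt r)$ \cite{bid}. Much less is known about the equality
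\begin{equation}\label{main}
m(K_n^d,r)=\left\lceil\frac{h(n,d,r)}r\right\rceil.
\end{equation}
It is easy for $r\leqslant2$. For the hypercube $K_2^d$, Morrison and Noel \cite{mor} proved it for $r=3$ and asked about every fixed $r$ and large $d$. Recently, Noel \cite{noel} proved it for $r=4$ and infinitely many $d$. For $n\geqslant3$, even the case $r=3$ was left as a problem in \cite{bid}.

In this paper, we prove \eqref{main} for all $n\geqslant2$ and all $d\geqslant(4r)^{90}$ (Theorem \ref{poly}). This covers the question of Morrison and Noel, but the main point is that $n$ is arbitrary and $r$ may be as large as a power of $d$. The classical constructions \cite{bbm,mor} rest on exact or approximate Steiner systems with blocks of size $r$, whereas ours needs no design. For $n\geqslant r$, we also find how far \eqref{main} can extend. It is false whenever $r\geqslant d+2$, and it is true throughout the range $r\leqslant d+1$ when $d+1$ is a prime (Theorems \ref{fail} and \ref{prime}). We then solve the problem on $r=3$ in every dimension (Theorem \ref{three}). Finally, we show that the bound $h(n,d,r)/r$ is not asymptotically sharp in any fixed dimension $d\geqslant3$, and we narrow the gap left in \cite{bid} for that case (Theorem \ref{fixed}).

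\section{Polynomial method}

Polynomials were used to bound percolating sets by Balister, Bollob\'as, Lee and Narayanan \cite{balister} and by Hambardzumyan, Hatami and Qian \cite{ham}. We begin with a variant of their method. The choice $g(p)=p$ below recovers the known lower bound, and another choice will improve it in Section \ref{secfixed}.

\begin{lemma}\label{order}
Let $k$ be a positive integer and let $g$ be a nondecreasing integer valued function on the nonnegative integers with $g(0)=0$. Order the vertices of $K_n^d$ linearly, and let $p_i(v)$ be the number of vertices preceding $v$ on the line through $v$ in direction $i$. Then
$$\sum_{v\in[\![n]\!]^d}\Big(k-\sum_{i=1}^dg(p_i(v))\Big)_+\geqslant\sum_{x\in[\![n]\!]^d}\Big(k-\sum_{i=1}^dg(x_i)\Big)_+.$$
\end{lemma}

\begin{proof}
Let $W$ be the real vector space spanned by the polynomials
$$T^j\prod_{i=1}^dX_i^{x_i}(T-i)^{g(x_i)},\qquad x\in[\![n]\!]^d,\quad 0\leqslant j<k-\sum_{i=1}^dg(x_i).$$
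They are linearly independent, so $\dim W$ is the right side of the inequality. Let $W_v$ consist of those $F\in W$ with $F(u,T)=0$ for all $u$ preceding $v$.

Fix $F\in W_v$ and $i$, and put $p=p_i(v)$. Modulo $(T-i)^{g(p)}$, the polynomial $F$ has degree less than $p$ in $X_i$. It vanishes at $p$ points of the line through $v$ in direction $i$, so it vanishes on this whole line modulo $(T-i)^{g(p)}$. Hence $F(v,T)$ is divisible by $\prod_i(T-i)^{g(p_i(v))}$. Since its degree is less than $k$, the map $F\mapsto F(v,T)$ on $W_v$ has rank at most $(k-\sum_ig(p_i(v)))_+$. The kernel of this map is the space belonging to the next vertex. The last kernel is zero, as $F$ has degree less than $n$ in each $X_i$. Adding the ranks proves the lemma.
\end{proof}

\begin{cor}\label{lower}
Let $S$ be a minimum percolating set of $K_n^d$ and let $e(S)$ be the number of edges inside $S$. Then $r|S|\geqslant h(n,d,r)+e(S)$.
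\end{cor}

\begin{proof}
List the seeds first and the other vertices in an order of activation. A vertex outside $S$ has at least $r$ earlier neighbors, and by minimality a seed has fewer than $r$. So for $k=r$ and $g(p)=p$, the left side in Lemma \ref{order} is $r|S|-e(S)$.
\end{proof}

\section{Thresholds up to the dimension}

In this section $n\geqslant r$, so that the right side of \eqref{main} is $\big\lceil\frac1{d+1}\binom{d+r}d\big\rceil$. Our first construction uses a modular checksum, a device familiar from coding theory \cite{gs}.

\begin{theorem}\label{prime}
Let $n\geqslant r$ and suppose that $d+1$ has no prime divisor smaller than $r$. Then
$$m(K_n^d,r)=\left\lceil\frac1{d+1}\binom{d+r}d\right\rceil.$$
\end{theorem}

\begin{proof}
First let $n\geqslant r+1$. Put $\sigma(x)=\sum_iix_i$ and
$$S=\big\{x\in[\![n]\!]^d \,\big|\, |x|\leqslant r \text{ and } \sigma(x)\equiv0\pmod{d+1}\big\}.$$
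Let $0<|x|<r$. Every $t$ with $1\leqslant t\leqslant r-|x|$ is invertible modulo $d+1$. So $\sigma(x)+ti\equiv0$ has exactly one solution $i\in\{1,\ldots,d\}$ if $x\notin S$, and none if $x\in S$. Thus $x$ has exactly $r-|x|$ upper neighbors in $S$ in the first case, and none in the second. The origin is a seed, and induction on $|x|$ shows that $S$ percolates.

The upper neighbors of the origin in $S$ are the vertices $r\mathbf e_i$ with $ri\equiv0$, and there are $\gcd(r,d+1)-1$ of them. Counting the pairs formed by a seed and one of its lower neighbors gives
$$r|S|=\sum_{y\in S}(r-|y|)+\sum_{y\in S}|y|=h(n,d,r)+\gcd(r,d+1)-1.$$
Hence $|S|=\lceil h(n,d,r)/r\rceil$, which is optimal by Corollary \ref{lower}.

If $n=r$, replace each seed $r\mathbf e_i$ by $(r-1)\mathbf e_i$, which was not a seed. The old seed was used only for the vertices $t\mathbf e_i$ with $0<t<r$, and each of these is the new seed or a lower neighbor of it.
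\end{proof}

Once $r>d$, the process cannot start without adjacent seeds. This leads to a converse.

\begin{theorem}\label{fail}
If $n\geqslant r\geqslant d+2$, then $m(K_n^d,r)>\big\lceil\frac1{d+1}\binom{d+r}d\big\rceil$.
\end{theorem}

\begin{proof}
For $d\leqslant2$ this follows from $m(K_n,r)=r$ and from the formula $m(K_n^2,r)=\lfloor(r+1)^2/4\rfloor$, valid for $n\geqslant\lceil r/2\rceil+1$ \cite{bid}. Let $d\geqslant3$. Take a minimum percolating set $S$ and a maximal independent subset $I$ of $S$. Every vertex has at most $d$ neighbors in $I$. So $S\setminus I$ percolates with threshold $r-d$, the vertices of $I$ being activated last. Each vertex of $S\setminus I$ has a neighbor in $I$, and therefore
\begin{equation}\label{edges}
e(S)\geqslant m(K_n^d,r-d)\geqslant\frac1{d+1}\binom rd>0.
\end{equation}
By Corollary \ref{lower}, we are done if $r$ divides $h(n,d,r)$. This is so when $r=d+2$, because $r$ and $d+1$ are then coprime, and when $(d,r)=(3,6)$. In the remaining cases $r\geqslant\max\{d+3,7\}$. Then \eqref{edges} gives $e(S)\geqslant\binom r3/(r-2)\geqslant r$, and Corollary \ref{lower} applies again.
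\end{proof}

\begin{cor}
Let $d+1$ be a prime and $n\geqslant r$. Then \eqref{main} holds if and only if $r\leqslant d+1$. In particular, $m(K_n^d,d)$ is the Catalan number $\frac1{d+1}\binom{2d}d$ for every $n\geqslant d$.
\end{cor}

\section{High-dimensional Hamming graphs}

We now prove \eqref{main} with no assumption on $n$ or on the divisors of $d+1$. If only lower neighbors are counted, a vertex $x$ is short of $(r-|x|)_+$ neighbors. We regard this number as its demand, and look for seeds which meet exactly $r$ units of demand each. A seed can meet the demand of a vertex lying far below it. This reduces most of the problem to partitioning a grid into stars, which we do by Hall's theorem. The other demands are met beforehand by random choices. The plan of covering exceptional objects first and completing inside a flexible structure is borrowed from the existence proofs for designs \cite{kee,gklo}, but no result of those papers is used.

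Throughout this section, $r\geqslant3$ and
$$s=r-1,\qquad q=(4r)^{10},\qquad d\geqslant q^9,\qquad \ell=\lfloor d/q^4\rfloor,\qquad \varepsilon=\frac1{100r^3}.$$
We identify the vertex $x$ with the monomial $X_1^{x_1}\cdots X_d^{x_d}$ of degree $|x|$. All monomials below are vertices of $K_n^d$, and their factors are counted with multiplicity. The lower neighbors of $x$ are the monomials $x/z^t$, where $z$ is a variable and $t\geqslant1$.

Split the variables into $q^4$ {\sl windows} $W(B,a)$ of size $\ell$ or $\ell+1$, where $B\in[\![q^3]\!]$ and $a\in[\![q]\!]$. The {\sl block} $B$ is the union of the $q$ windows $W(B,a)$. Let $\beta(x)$ be the set of blocks containing a variable of $x$. For a set $\beta$ of blocks, the {\sl $\beta$-level} of $W(B,a)$ and of its variables is
$$\Big(a+\sum_{B'\in\beta}B'\Big)\bmod q.$$
We order the variables by $\beta$-level, breaking ties by index. When speaking of the variables of a monomial $x$, we take $\beta=\beta(x)$. The levels $2,\ldots,q-3$ are {\sl central}. A monomial is {\sl interior} if it is not $1$ and all its variables have central levels.

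Fix a linear order of the sets of blocks. We define a linear order $\prec$ on monomials by comparing first $|x|$, then $|\beta(x)|$, and then $\beta(x)$. If all three agree, the larger monomial is the one with the larger exponent at the largest variable where they differ. Let $\ld(y)$ be the $\prec$-largest divisor of $y$ of degree at most $s$. The definition gives the following rule.
\begin{itemize}
\item[$(*)$] If $|\beta(y)|\leqslant s$, then $\ld(y)$ is found by keeping one copy of the largest variable of $y$ in each block and discarding other factors, smallest first, until the degree is at most $s$.
\end{itemize}
We say that $y$ {\sl serves} a monomial $x$ of degree $s$ if $x=\ld(u)$, where $u$ is $y$ or a lower neighbor of $y$.

\begin{lemma}\label{serve}
Suppose that $S$ activates all monomials of degree at most $r-2$ and that every monomial of degree $s$ is served by a member of $S$. Then $S$ percolates.
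\end{lemma}

\begin{proof}
For $|x|\leqslant s$, let $U_x=\{u\mid\ld(u)=x\}$. We show by induction along $\prec$ that $U_x$ becomes activated. If $|x|<s$, then $U_x=\{x\}$. Let $|x|=s$. Every $u\in U_x$ has exactly $s$ lower neighbors not divisible by $x$, and these lie in earlier sets. So one further active neighbor is enough to activate $u$. As $x$ is served, some member of $U_x$ becomes activated. Finally, $U_x$ induces a connected graph, since together with $u$ it contains every multiple of $x$ dividing $u$.
\end{proof}

Let $\beta=\{B_1,\ldots,B_s\}$ be a set of $s$ blocks. Number the variables of each $B_i$ by consecutive integers in increasing order. The monomials $x$ of degree $s$ with $\beta(x)=\beta$ are then the points of the grid $B_1\times\cdots\times B_s$. For the rest of this section, lines and coordinates refer to these grids. A {\sl box} is a product of $s$ windows of central $\beta$-level, one from each $B_i$. The points of the boxes are called {\sl regular}. They are precisely the interior monomials of degree $s$ which meet $s$ blocks.

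A {\sl star} consists of a point $z_1\cdots z_s$, its center, and for each $i$ one point obtained by replacing $z_i$ with a smaller variable $z_i'\in B_i$. By $(*)$, the single seed $\prod_iz_iz_i'$ serves all $r$ points of the star. To find stars, we need the following form of the Efron--Stein inequality.

\begin{theorem}[{\cite[Section 3.1]{blm}}]\label{es}
Let $f,f_1,\ldots,f_s$ be real functions on a product of $s$ finite probability spaces. If each $f_i$ does not depend on the $i$th coordinate, then $\Var f\leqslant\sum_i\E(f-f_i)^2$.
\end{theorem}

Put $N=\lceil(\ell+1)/r\rceil$. Call a subset $Z$ of a box $P$ {\sl admissible} if it contains at most an $\varepsilon$-fraction of each line of $P$ and $r$ divides $|P\setminus Z|$.

\begin{lemma}\label{hall}
Let $Z$ be an admissible subset of a box $P$. Then $P\setminus Z$ can be partitioned into sets $C,A_1,\ldots,A_s$ such that $|A_i\cap L|=|C\cap L|\leqslant N$ for every $i$ and every line $L$ of $P$ in direction $i$.
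\end{lemma}

\begin{proof}
Classify the points of $P$ by their coordinate sum modulo $r$. Some class $C_0$ satisfies $|C_0\setminus Z|\geqslant|P\setminus Z|/r$. On each line, $C_0$ has at most $N$ points, and its density is within $\varepsilon$ of $1/r$. So
$$|C_0\setminus Z|-|P\setminus Z|/r\leqslant2\varepsilon|P|\leqslant4r\varepsilon|C_0\setminus Z|.$$
Split $C_0\setminus Z$ by the coordinate sum modulo $\ell+1$. Each part meets each line at most once. By deleting points from the $\lceil4r\varepsilon(\ell+1)\rceil$ largest parts, we obtain a set $C$ of size exactly $|P\setminus Z|/r$, while no line loses more than $5r\varepsilon\ell$ points. Let $Y=P\setminus(Z\cup C)$. On each line, the density of $C$ is within $6r\varepsilon$ of $1/r$, and that of $Y$ is within $7r\varepsilon$ of $s/r$. Hence every line $L$ satisfies
\begin{equation}\label{dens}
|Y\cap L|\geqslant\tfrac58|L|\qquad\text{and}\qquad\big||C\cap L|-\tfrac1s|Y\cap L|\big|\leqslant10r\varepsilon|L|.
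\end{equation}

We must assign each point of $Y$ to a line through it so that $L$ receives $|C\cap L|$ points. Note that $\sum_L|C\cap L|=s|C|=|Y|$. By Hall's theorem, it suffices to show that any family $\mathcal L$ of lines covers at least $\sum_{L\in\mathcal L}|C\cap L|$ points of $Y$.

Let $f_i$ be the indicator of the union of the lines of $\mathcal L$ in direction $i$. Put $f=\frac1s\sum_if_i$ and $\mu=\E f$, with respect to the uniform measure on $P$. The differences in \eqref{dens} sum to zero over all lines. Applying \eqref{dens} to $\mathcal L$ and to its complement, we get
\begin{equation}\label{deficit}
\sum_{L\in\mathcal L}|C\cap L|\leqslant\sum_{p\in Y}f(p)+\frac{|P|}{10r}\min\{\mu,1-\mu\}.
\end{equation}
On the other hand, $\mathcal L$ covers at least $\sum_{p\in Y}f(p)+\sum_{p\in Y}f(p)(1-f(p))$ points of $Y$, and
$$f(1-f)=\frac1{s^2}\sum_{i<j}(f_i-f_j)^2=\frac1s\sum_i(f-f_i)^2.$$

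Consider a plane in directions $i$ and $j$, and let $\alpha_i,\alpha_j$ be the fractions of its lines in these directions which belong to $\mathcal L$. Passing to the complementary family does not change $(f_i-f_j)^2$, so we may assume that $\alpha_i+\alpha_j\leqslant1$. The points with $f_i\neq f_j$ have density $\alpha_i+\alpha_j-2\alpha_i\alpha_j\geqslant\frac12(\alpha_i+\alpha_j)$. By \eqref{dens}, those outside $Y$ have density at most $\frac38(\alpha_i+\alpha_j)$. So at least a quarter of them lie in $Y$. Summing over all planes gives $\sum_{p\in Y}f(p)(1-f(p))\geqslant\frac14|P|\,\E[f(1-f)]$. By Theorem \ref{es},
$$\mu(1-\mu)=\Var f+\E[f(1-f)]\leqslant r\,\E[f(1-f)].$$
Thus $\sum_{p\in Y}f(p)(1-f(p))\geqslant\frac{|P|}{8r}\min\{\mu,1-\mu\}$. In view of \eqref{deficit}, Hall's condition holds.
\end{proof}

The center of a star must lie above its other points. To arrange this, we reserve some points around the boxes. In each grid $B_1\times\cdots\times B_s$, call a line in direction $i$ {\sl main} if its $s-1$ fixed coordinates have central levels. For every main line in direction $i$, choose
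\begin{itemize}
\item $N$ {\sl top points} on the line, whose $i$th coordinate has level $q-2$ or $q-1$ and whose coordinate sum is divisible by $r$;
\item $N$ {\sl bottom points} on the line, whose $i$th coordinate has level $1$;
\item for each top point and each $j\neq i$, the {\sl side point} obtained from it by subtracting $j$ from the $j$th coordinate.
\end{itemize}
These points are all distinct. Indeed, top and side points have exactly one coordinate of level at least $q-2$, which identifies $i$, and the coordinate sum modulo $r$ identifies $j$. Bottom points have no such coordinate and exactly one of level $1$. We call all the chosen points {\sl frame} monomials. They are not interior and have no variable of level $0$.

\begin{lemma}\label{stars}
Let $Z$ be a set of regular monomials whose intersection with every box is admissible. Then the frame monomials and the regular monomials outside $Z$ can be partitioned into stars.
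\end{lemma}

\begin{proof}
Apply Lemma \ref{hall} in every box. The centers will be the top points and the points of the sets $C$. On a main line in direction $i$, call the bottom points and the points of the sets $A_i$ ends. Each central window of the line contains as many centers as ends, and at most $N$ of each. There are $N$ further centers above these windows and $N$ further ends below them. Hence the $k$th highest center on the line lies above the $k$th highest end, for every $k$, and we match them. A point of $C$ is matched in all $s$ directions. A top point is matched in one direction and has its side points in the others. This gives the partition.
\end{proof}

Call a monomial {\sl exceptional} if its degree is at most $s$ and it is neither regular nor a frame monomial. We next deal with these monomials.

Let $|u|\leqslant s$. A variable $z$ is {\sl bad} for $u$ if it lies in a block of $\beta(u)$ or $uz$ is not interior. For $z$ outside these blocks, a given variable of $u$ has a noncentral level in $uz$ for only four residues modulo $q$ of the block of $z$. Also, $z$ itself has a noncentral level in only four windows of each block. So the bad variables occupy at most $rq+4rq^3$ windows, and
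\begin{equation}\label{bad}
\text{at most $10rd/q$ variables are bad for $u$.}
\end{equation}
For each exceptional monomial $x$, we define a random {\sl move}, which {\sl marks} at most $r$ monomials. All choices are uniform and independent.

\medskip\noindent{\sl Type 1: $x$ is not interior.} Choose a variable $w$ which is bad neither for $x$ nor for any lower neighbor of $x$. By \eqref{bad}, there are at least $d/2$ choices. The seed of the move is $y=xw$. The marks are $y$ and its lower neighbors other than $x$. All marks are interior.

\medskip\noindent{\sl Type 2: $x$ is interior and $|x|\leqslant r-2$.} Choose a variable $w$ of $\beta(x)$-level $0$ in a block of $\beta(x)$. The move has no seed, and its only mark is $xw$. Since $w$ is smaller than all variables of $x$, every lower neighbor of $xw$ other than $x$ precedes $x$ in $\prec$.

\medskip\noindent{\sl Type 3: $x$ is interior and $|x|=s$.} Here $|\beta(x)|<s$, as $x$ is not regular. For each $B\in\beta(x)$, choose $w_B\in B$ of $\beta(x)$-level $0$. Also choose $w$ of central $\beta(x)$-level in a block outside $\beta(x)$ whose number is divisible by $q$. There are at least $d/(2q)$ choices for $w$, and the $\beta(xw)$-levels equal the $\beta(x)$-levels. The seed is
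$$y=xw\prod_{B\in\beta(x)}w_B.$$
By $(*)$, we have $\ld(y/w)=x$. The marks are the monomials $\ld(y/z^t)$, where $t\geqslant1$ and $z^t$ divides $x$. To describe them, remove from $x$ one copy of its largest variable in each block, and let $z^*$ be the smallest remaining factor. If $z$ is the only factor of $x$ in its block $B$, then $(*)$ gives
\begin{equation}\label{form1}
\ld(y/z)=\frac{xww_B}{zz^*}.
\end{equation}
In every other case it gives
\begin{equation}\label{form2}
\ld(y/z^t)=\frac{xw}{z^t}\cdot(\text{a product of some of the variables $w_B$}).
\end{equation}
So there are $s$ distinct marks, each with set of blocks $\beta(xw)$. A mark of degree less than $s$ equals $y/z^t$.

\medskip
In all three types, the new variables do not divide $x$, so the seeds and marks are vertices of $K_n^d$. Every mark is interior or has a variable of level $0$. Hence no frame monomial is marked. Define the {\sl rank} of a monomial as the triple consisting of its number of blocks, its number of distinct variables, and $1$ or $0$ according as it is interior or not. Ranks are compared lexicographically. Inspecting the three types shows that every mark of a move of $x$ has larger rank than $x$.

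We choose the moves by the following standard consequence of the Lov\'asz local lemma.

\begin{theorem}[{\cite[Chapter 19]{mr}}]\label{lll}
Consider finitely many events, each determined by some of a family of independent random variables. Suppose that every event has probability at most $1/8$, and that the probabilities of the events sharing a variable with it sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theorem}

\begin{lemma}\label{moves}
One can choose $r$ moves for each exceptional monomial so that no monomial is marked twice and the marks form at most an $\varepsilon/2$-fraction of each line of each box.
\end{lemma}

\begin{proof}
Choose all the moves independently. We first bound the expected number of moves marking a given monomial $v$. In each type, the variable $w$ divides $v$, so it has at most $r$ possible values.

For Type 1, put $u=v/w$. Then $x=u$ or $x=uz^t$. In the latter case $z$ is bad for $u$, because $x$ is not interior. By \eqref{bad}, there are at most $10r^2d/q$ possibilities for $x$. Each has $r$ moves, and a move selects $w$ with probability at most $2/d$. So Type 1 contributes at most $20r^4/q$. Type 2 contributes at most $r^2/\ell$.

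For Type 3, note that a block has at most $b=2d/q^3$ variables. In \eqref{form1}, the variable $w_B$ is determined by $v$, and there are at most $b$ possibilities for $z$ and $rb$ for $z^*$. These marks contribute at most
$$r\cdot rb^2\cdot r\cdot\frac{2q}{d}\cdot\frac1\ell\leqslant\frac{16r^3}q.$$
In \eqref{form2}, the monomial $x$ is determined by $v$, $w$, $z$ and $t$, and $z$ lies in a block of $v$. These marks contribute at most $r\cdot r^2b\cdot r\cdot2q/d=4r^4/q^2$. Altogether, the expectation is at most $30r^4/q$.

Cut each line of each box into segments with between $200r^4$ and $400r^4$ points. Say that a move uses its marks and the segments containing them. It uses at most $r^2$ objects, and the expected number of moves using a given object is at most $12000r^8/q$. For each pair of moves, consider the event that they use a common object. The probabilities of the events involving a given move sum to at most $12000r^{10}/q<1/8$. By Theorem \ref{lll}, all these events can be avoided. Then no monomial is marked twice and each segment contains at most $r$ marks. Since $r/(200r^4)=\varepsilon/2$, the lemma follows.
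\end{proof}

\begin{lemma}\label{cover}
There are a set $S_0$ of seeds and a set $Z$ of regular monomials with the following properties.
\begin{itemize}
\item[{\rm(i)}] $S_0$ activates every monomial of degree at most $r-2$.
\item[{\rm(ii)}] Every monomial of degree $s$ which is exceptional or lies in $Z$ is served by a member of $S_0$.
\item[{\rm(iii)}] $Z$ contains at most an $\varepsilon/2$-fraction of each line of each box.
\item[{\rm(iv)}] $r|S_0|+R\leqslant h(n,d,r)$, where $R$ is the number of frame monomials plus the number of regular monomials outside $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix moves as in Lemma \ref{moves} and give each monomial $x$ the demand $(r-|x|)_+$. Go through the exceptional monomials in order of increasing rank. On reaching $x$, execute as many of its moves as its current demand. Executing a move lowers the demand of $x$ by one and has the following further effect.
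\begin{itemize}
\item Type 1 adds $y$ to $S_0$, sets the demand of $y$ to zero, and lowers the demand of each other mark by one.
\item Type 2 raises the demand of $xw$ by one.
\item Type 3 adds $y$ to $S_0$ and lowers the demand of each mark by one.
\end{itemize}
A monomial is marked at most once, and if it is exceptional, this happens before its own turn. So all demands stay between $0$ and $r$, and every exceptional monomial ends with demand zero. A move of Type 2 preserves the total demand. A move of Type 1 lowers it by $|y|+(r-|y|)=r$, and a move of Type 3 lowers it by $1+s=r$.

Let $Z$ be the set of regular monomials whose final demand is zero. The final total demand is $R$, which proves (iv). All members of $Z$ are marks, so (iii) holds. The demand of a monomial of degree $s$ is lowered only by a move whose seed serves it, and this gives (ii).

We prove (i) by induction along $\prec$. Let $|x|\leqslant r-2$ and $x\notin S_0$. The $|x|$ lower neighbors of $x$ become activated. The demand of $x$ was lowered at least $r-|x|$ times, and each time supplies an upper neighbor of $x$. This neighbor is a seed, or the mark $xw$ of a move of $x$ of Type 2. These upper neighbors are distinct, since they are marks of different moves, except possibly for one seed of Type 3, whose degree exceeds $r$.

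It remains to activate a mark $v=xw$ of Type 2 before $x$. The monomial $v$ is exceptional and not interior, and its demand was raised to $r-|v|+1$. So it has that many upper neighbors in $S_0$, supplied by its own moves of Type 1. Its $|v|-1$ lower neighbors other than $x$ precede $x$. Hence $v$ becomes activated, and then so does $x$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{poly}
Let $n\geqslant2$, $r\geqslant1$ and $d\geqslant(4r)^{90}$. Then
$$m(K_n^d,r)=\Bigg\lceil\frac1r\sum_{x\in[\![n]\!]^d}(r-|x|)_+\Bigg\rceil.$$
\end{theorem}

\begin{proof}
The lower bound is Corollary \ref{lower}, and the case $r=1$ is trivial. For $r=2$, take the seeds $1,X_1X_2,X_3X_4,\ldots$, together with $X_d$ if $d$ is odd. Let $r\geqslant3$ and take $S_0$ and $Z$ from Lemma \ref{cover}. We add a few seeds in order to make $Z$ admissible in every box.

Let $P$ and $P'$ be distinct boxes sharing $s-1$ windows. We say that $P$ is {\sl linked to} $P'$ in either of two situations:
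\begin{itemize}
\item they have the same blocks, and the unshared window of $P$ has the higher level;
\item their blocks form a set of size $r$, and the set of blocks of $P$ is the last of its $s$-subsets in our fixed order.
\end{itemize}
In both cases, pick $z_i>z_i'$ in each shared window, and pick $z$ and $z'$ in the unshared windows of $P$ and $P'$, respectively. The seed $y=zz'\prod_{i=1}^{s-1}z_iz_i'$ serves the $s$ points $\ld(y),\ld(y/z_1),\ldots,\ld(y/z_{s-1})$ of $P$ and the point $\ld(y/z)=z'z_1\cdots z_{s-1}$ of $P'$. As long as $Z$ has density at most $\varepsilon$ on all lines, we can choose $z$ and $z'$ so that these $r$ points lie outside $Z$. Adding them to $Z$ changes $|P\setminus Z|$ by $+1$ and $|P'\setminus Z|$ by $-1$ modulo $r$.

The links form a connected graph on the boxes. Indeed, boxes with the same blocks are joined by changing one window at a time. Within any set of $r$ blocks, the last $s$-subset and any other $s$-subset carry linked boxes, since every block has a window that is central for both. Finally, any two $s$-sets of blocks are joined by successive exchanges of one block.

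Take a spanning tree of this graph, rooted at a box $P_0$ which is linked to some other box. Working from the leaves to the root and using each edge at most $s$ times, we make $|P\setminus Z|$ divisible by $r$ for every $P\neq P_0$. If now $|P_0\setminus Z|\equiv\rho\pmod r$ with $0<\rho<r$, we add one more seed of the above form, and put into $Z$ only $\rho$ of the points it serves in $P_0$. Each box takes part in at most $sq^4$ links, so it gains at most $r^3q^4\leqslant\varepsilon\ell/2$ points of $Z$. Thus the density of $Z$ on lines never exceeds $\varepsilon$, and in the end $Z$ is admissible in every box.

By Lemma \ref{stars}, the frame monomials and the remaining regular monomials split into stars, and we add one seed for each star. The resulting set percolates by Lemma \ref{serve}. With at most one exception, each seed added to $S_0$ accounts for $r$ of the $R$ monomials in Lemma \ref{cover}(iv). So the number of seeds is at most $|S_0|+\lceil R/r\rceil\leqslant\lceil h(n,d,r)/r\rceil$.
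\end{proof}

\section{Threshold three}

For $r=3$, no restriction on the dimension is needed. The passage from $d-3$ to $d$ below is modeled on a recursion of Morrison and Noel \cite{mor} for the hypercube.

\begin{theorem}\label{three}
Let $n\geqslant3$. Then $m(K_n,3)=3$, $m(K_n^3,3)=6$, and for every other $d$,
$$m(K_n^d,3)=\left\lceil\frac{(d+2)(d+3)}6\right\rceil.$$
\end{theorem}

\begin{proof}
The case $d=1$ is clear, and Theorem \ref{prime} settles every even $d$. Let $d\geqslant5$ be odd, and write vertices as monomials. Single out three variables $a,b,c$ and split the others into pairs, one of which is $\{f,g\}$. By Theorem \ref{prime}, $\lceil(d-1)d/6\rceil$ seeds activate all monomials free of $a,b,c$. Add the seeds
$$ab,\quad ac,\quad bc,\quad a^2bf,\quad b^2cg,\quad ac^2fg,$$
and also $abf'g'$ and $acf'g'$ for every other pair $\{f',g'\}$. The following vertices become activated in the order listed:
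\begin{gather*}
a,\ b,\ c,\ bf,\ a^2b,\ a^2,\ abf,\ af,\ cg,\ b^2c,\ b^2,\ bcg,\ bg,\\
afg,\ ag,\ acg,\ acfg,\ acf,\ cf,\ ac^2g,\ ac^2,\ c^2.
\end{gather*}
For each other pair, so do $af'g',af',abf',bf',acf',cf'$ and the corresponding monomials with $f'$ and $g'$ exchanged. All monomials of degree at most $2$ are now active, so the set percolates. We have added $d+1$ seeds, which gives the required total, and Corollary \ref{lower} gives the lower bound.

Let $d=3$. The six seeds $1,ab,ac,bc,a^2b^2,c^2$ percolate. Suppose that five seeds suffice. By Corollary \ref{lower}, they form a minimum percolating set and no two are adjacent. No plane $x_i=\text{const}$ contains three of them. Otherwise, at most two seeds would percolate with threshold $2$ in the rest of the graph, whereas two vertices are at distance three or lie in a common plane.

Activate vertices one at a time. After relabeling, the first is the origin, and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ are seeds. The other two seeds $u,v$ then have no zero coordinate. The second activated vertex is adjacent to one of $0,\mathbf e_1,\mathbf e_2,\mathbf e_3$, so it has a zero coordinate and is adjacent to at most one of $u,v$. It follows that, up to symmetry, it is $(1,1,0)$ and $u=(1,1,t)$. The planes $x_1=1$ and $x_2=1$ already contain two seeds each, so $v_1,v_2\notin\{0,1\}$.

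If $t=1$, then also $v_3\notin\{0,1\}$, and we put $D=\{0,1\}^3$. If $t\neq1$, we put $D=(\{0,1\}^2\times\{0\})\cup\{\mathbf e_3,u\}$. In both cases, a vertex outside $D$ has at most two neighbors in $D$, and at most one if it is adjacent to $v$. So the process never leaves $D\cup\{v\}$, a contradiction.
\end{proof}

\section{Hamming graphs of fixed dimension}\label{secfixed}

Let $d\geqslant3$ be fixed and let $r\to\infty$ with $n\geqslant r+1$. After the first bounds in \cite{balister}, it was shown in \cite{bid} that $m(K_n^d,r)/r^d$ lies asymptotically between $\frac1{(d+1)!}$ and $\frac{2d-3}{2d!(d-1)^2}$. The next theorem improves both constants. For $d=3$, it replaces the interval $[\frac1{24},\frac1{16}]$ by $[\frac{11}{216},\frac1{18}]$.

\begin{theorem}\label{fixed}
Let $d\geqslant3$ be fixed, $n\geqslant r+1$ and $r\to\infty$. Then
$$\left(1-\frac{d-2}{2d(d-1)}-o(1)\right)\frac{r^d}{d\cdot d!}\leqslant m(K_n^d,r)\leqslant\big(1+o(1)\big)\frac{r^d}{d\cdot d!}.$$
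\end{theorem}

\begin{proof}
For the upper bound, take as seeds the vertices with $|x|\leqslant r$ and $|x|\equiv r\pmod d$. Their number is $(1+o(1))r^d/(d\cdot d!)$. A vertex with $|x|<r$ has $d\lceil(r-|x|)/d\rceil\geqslant r-|x|$ upper neighbors among them, so they percolate.

For the lower bound, let $S$ be a percolating set and order the vertices as in Corollary \ref{lower}. Put $a=\lfloor r/(d(d-1))\rfloor$, $k=r-da$ and $g(p)=(p-a)_+$. Every $v\notin S$ satisfies $\sum_ig(p_i(v))\geqslant r-da=k$. Apply Lemma \ref{order}, and group the vertices $x$ by the number $j$ of their coordinates that are less than $a$. This gives
$$k|S|\geqslant\sum_{j=0}^d\binom dja^j\binom{k+d-j}{d-j+1}.$$
Let $J$ be a binomial random variable with parameters $d$ and $1/(d-1)$. The last inequality yields
$$|S|\geqslant\big(1+o(1)\big)\frac{r^d}{d\cdot d!}\,\E\left[\frac{d\cdot d!}{d^J(d+1-J)!}\right].$$
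The quantity in brackets equals $d/(d+1)$ if $J=0$, and $\prod_{i=0}^{J-2}(1-i/d)$ otherwise. In both cases it is at least $1-(J-1)(J-2)/(2d)$. Since $\E[(J-1)(J-2)]=(d-2)/(d-1)$, the result follows.
\end{proof}

\section{Concluding remarks}

The exponent $90$ in Theorem \ref{poly} has not been optimized. For $n\geqslant r$, Theorem \ref{fail} shows that $d$ must be at least linear in $r$, and it would be interesting to know whether \eqref{main} holds for all $d\geqslant cr$ with an absolute constant $c$. The arithmetic condition in Theorem \ref{prime} cannot simply be replaced by $r\leqslant d+1$. We have seen that \eqref{main} fails for $d=r=3$. Moreover, \eqref{edges} is valid for every $r>d$, so \eqref{main} fails for $r=d+1$ whenever $d+1$ divides $\binom{2d+1}d$, as it does for $d=5$. Finally, the asymptotic value of $m(K_n^d,r)/r^d$ for fixed $d\geqslant3$ remains unknown, and we do not claim that either bound in Theorem \ref{fixed} is sharp.

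\end{document}
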